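\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\begin{document}

\title[Convergence and cycling of the active set strategy]{Global convergence and cycling of the primal--dual active set strategy for elliptic optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the primal--dual active set strategy, or semismooth Newton method, is globally convergent for the linear--quadratic control of $(-\Delta)^s y=u$ under a unilateral control bound. On every bounded domain, and for every constant step length in $(0,1]$, the method converges for all regularization parameters, desired states and initial guesses if and only if $s\le 1/2$. In particular, it is not globally convergent for the Poisson equation. For $s>1/2$, every sufficiently small regularization parameter and every prescribed initial guess, we construct an open set of desired states for which the undamped iterates circulate forever among three disjoint balls. The construction also covers box constraints and $L^1$ control costs. For the Poisson equation, the failure persists on all sufficiently fine meshes for three standard finite element schemes.
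\end{abstract}

\keywords{PDE--constrained optimization, control constraints, primal--dual active set strategy, semismooth Newton method, global convergence, maximum principle.}

\maketitle

\section{Introduction.}\label{sec:intro}

The subject of this paper is the global behavior of the standard solver for control constrained elliptic optimal control problems. Let $\Omega\subset\mathbb{R}^d$, $d\ge1$, be open, bounded and connected, let $L=-\Delta$ with homogeneous Dirichlet conditions, and let $s>0$. For $y_d\in L^2(\Omega)$, $\alpha>0$ and $\beta\ge0$, consider the problem
\begin{equation}\label{eq:cost}
\min\ \frac12\|y-y_d\|_{L^2(\Omega)}^2+\frac\alpha2\|u\|_{L^2(\Omega)}^2+\beta\|u\|_{L^1(\Omega)}
\end{equation}
subject to
\begin{equation}\label{eq:state}
L^sy=u,\qquad a\le u\le b\quad\text{a.e. in }\Omega .
\end{equation}
Here $-\infty\le a<b\le\infty$, and we exclude the smooth case $\beta=0$, $a=-\infty$, $b=\infty$. The problem is called \emph{unilateral} if $\beta=0$ and exactly one bound is finite. The choice $s=1$ gives the Poisson equation; for fractional powers see \cite{AO}.

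The primal--dual active set strategy was introduced in \cite{BIK} for the unilateral Poisson problem. We ask whether it converges for every $\alpha>0$. Two features make the unilateral case delicate.
\begin{itemize}
\item The nonlinearity in the optimality system is convex or concave. The iterates therefore cannot jump back and forth between two states, as they can with two bounds even in one variable. Together with a maximum principle, convexity forces convergence.
\item The Poisson equation has a maximum principle, but its optimality system is of fourth order, and the linearizations of that system need not have one.
\end{itemize}

The local theory is well understood. The strategy is a semismooth Newton method and converges superlinearly near the solution \cite{HIK,Ulbrich}; the case $\beta>0$ is treated in \cite{Stadler}. Global convergence has been proved in two situations. The first is that $\alpha$ is large compared with the norm of the control--to--state map $S$ \cite{BIK,HIK,KR}. A typical condition, for the variational discretization, is $\alpha>\frac43\|S\|^2$ \cite[Lemma 3.10]{HV}. The second is that the problem is governed by an M--matrix or a small perturbation of one \cite{HIK}. Neither situation covers the Poisson problem with small $\alpha$. A recent account of these results is given in \cite{Wachsmuth}, and the dependence of iteration counts on the mesh is studied in \cite{PH}.

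In the negative direction, cycles are known for particular small complementarity problems and quadratic programs \cite{BG,CHR}. In those examples the matrix is chosen freely. For control problems, divergence has been observed numerically \cite{Wachsmuth}, and convergent variants with a line search are analyzed in \cite{HV,Wachsmuth}. We know of no earlier result that decides the question for the unilateral Poisson problem, where the operator is fixed and only $y_d$ and $\alpha$ are at our disposal.

We answer the question for all $s>0$ and all constant step lengths $t\in(0,1]$. For the unilateral problem, the method converges for all data and initial guesses \emph{if and only if $s\le1/2$} (Theorem \ref{thm:dichotomy}). Sufficiency is an adaptation of the classical monotone convergence argument. The main contribution is necessity, which we prove in a stronger form. If $s>1/2$, failure occurs on every domain, for every small $\alpha$, for every choice of $a,b,\beta$, and for an open set of desired states. If $t=1$, the initial guess can be prescribed in advance (Corollary \ref{cor:failure}). For $s=1$, the failure is inherited by finite element discretizations (Corollary \ref{cor:fem}).

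The proof has three ingredients. For $s>1/2$ there are smooth sources whose potential under $L^{-2s}$ is almost zero on their own support and large elsewhere. Two such sources generate a periodic orbit of an averaged Newton iteration. Rapidly oscillating data then transfer this orbit to the true iteration, and compactness makes it stable.

Section \ref{sec:prelim} collects facts about powers of the Laplacian. Section \ref{sec:method} describes the method, and Section \ref{sec:fem} its finite element versions. The main results are stated and proved in Section \ref{sec:analysis}.

\section{Notation and preliminaries.}\label{sec:prelim}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and also $\|\cdot\|$ for the operator norm. The indicator function of a set $Z$ is $\one_Z$ and its measure is $|Z|$. Bounded functions are identified with multiplication operators. Inequalities between functions hold almost everywhere unless stated otherwise.

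\subsection{Powers of the Laplacian and positivity}

The semigroup $e^{-\xi L}$ has a continuous, strictly positive kernel that is bounded by the Gaussian kernel $\Gamma_\xi$ of $\mathbb{R}^d$ \cite{Davies}. For $\theta>0$, the operator $L^{-\theta}$ is a positive multiple of $\int_0^\infty \xi^{\theta-1}e^{-\xi L}\diff\xi$. We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] For $\theta>0$, the operator $L^{-\theta}$ is compact and injective on $L^2(\Omega)$, is bounded on $L^\infty(\Omega)$, and preserves nonnegativity. If $v\ge0$ and $v\neq0$, then $L^{-\theta}v$ has a positive lower bound on each compact subset of $\Omega$.

\item[(F2)] The space $\mathscr{D}:=\bigcap_{j\ge1} D(L^j)$ is invariant under all real powers of $L$, and $C_c^\infty(\Omega)\subset\mathscr{D}\subset C^\infty(\Omega)\cap L^\infty(\Omega)$. Multiplication by a function in $C_c^\infty(\Omega)$ is bounded on $D(L^\theta)$ for all $\theta\ge0$. This last property follows from interior regularity if $\theta$ is an integer, and by interpolation otherwise.

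\item[(F3)] Let $0<\tau\le1$. By Bochner subordination \cite[Chapter 13]{SSV},
\[
e^{-rL^\tau}=\int_0^\infty e^{-\xi L}\,\pi_r(\mathrm{d}\xi),
\]
where the $\pi_r$ are probability measures on $(0,\infty)$ that converge weakly to the Dirac mass at $0$ as $r\downarrow0$. Thus $e^{-rL^\tau}$ preserves nonnegativity and is a contraction on $L^\infty(\Omega)$.

\item[(F4)] If $0<\tau\le1$ and $0\le V\le c$ for a constant $c$, then $(L^\tau+V)^{-1}$ preserves nonnegativity. This follows from (F3) and the Neumann series
\[
(L^\tau+V)^{-1}=\sum_{j\ge0}\big[(L^\tau+c)^{-1}(c-V)\big]^j(L^\tau+c)^{-1}.
\]
\end{enumerate}

\section{The primal--dual active set strategy.}\label{sec:method}

Set
\[
\gamma:=1/\alpha,\qquad S:=L^{-s},\qquad H:=S^2,\qquad g:=Sy_d,
\]
and define, for $z\in\mathbb{R}$,
\[
\Pi(z):=\min\big\{b,\max\{a,\gamma\operatorname{sign}(z)(|z|-\beta)^+\}\big\}.
\]
Problem \eqref{eq:cost}--\eqref{eq:state} has a unique optimal control $\bar u$. It is characterized by the projection formula \cite{CHW,Stadler}
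\begin{equation}\label{eq:opt}
\bar u=\Pi(\bar q),\qquad \bar q=g-H\bar u ,
\end{equation}
where $\bar q$ is the adjoint state, up to its sign.

The function $\Pi$ is continuous and piecewise affine. We partition $\mathbb{R}$ into its maximal intervals of affinity, assigning each breakpoint to one of its two neighbors in any fixed way. There are finitely many intervals, at least two, and the slopes alternate between $0$ and $\gamma$. Let $\Pi_z:\mathbb{R}\to\mathbb{R}$ be the affine function that agrees with $\Pi$ on the interval containing $z$, and let $V_z\in\{0,\gamma\}$ be its slope. For functions, this notation is applied pointwise.

For $q\in L^2(\Omega)$, the Newton point $N(q)$ is the solution of the linear equation
\begin{equation}\label{eq:newton}
N(q)=g-H\,\Pi_q(N(q)).
\end{equation}
Given $q_0\in L^2(\Omega)$ and a step length $t\in(0,1]$, the method reads
\begin{equation}\label{eq:method}
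u_{k+1}=\Pi_{q_k}(N(q_k)),\qquad q_{k+1}=(1-t)q_k+tN(q_k),\qquad k\ge0 .
\end{equation}

For $t=1$ this is the primal--dual active set strategy. For instance, under the sole constraint $u\le b$, one solves the state and adjoint equations with $u_{k+1}=b$ on the active set $\{q_k>\alpha b\}$ and $\alpha u_{k+1}=q_{k+1}$ elsewhere. The rule in \cite{BIK,HIK} uses the set $\{q_k-\alpha u_k+c(u_k-b)>0\}$, which is the same set for all $c>0$ and $k\ge1$. Prescribing $q_0$ amounts to prescribing the first active set.

Equations \eqref{eq:opt}--\eqref{eq:method} make sense for any $g\in L^2(\Omega)$ and any compact, self--adjoint, positive semidefinite operator $H$. We call such a pair $(H,g)$ \emph{admissible}. For such a pair, \eqref{eq:opt} is still the optimality system of a strongly convex problem, and so it is uniquely solvable.

The next lemma shows that the length of the Newton step is a two--sided a posteriori estimator of the error. Its proof is the monotonicity argument used for control problems in \cite{KRS} and, for $\beta>0$, in \cite[Section 5]{AFO}.

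\begin{lemma}[Newton step and error]\label{lem:step}
Let $(H,g)$ be admissible and $C_H:=1+\gamma\|H\|$. For every $q\in L^2(\Omega)$, the operator $I+HV_q$ is invertible and $\|(I+HV_q)^{-1}\|\le C_H$. In particular, $N(q)$ is well defined. Moreover,
\begin{equation}\label{eq:equiv}
C_H^{-2}\|q-\bar q\|\le\|N(q)-q\|\le C_H^2\|q-\bar q\| .
\end{equation}
\end{lemma}

\begin{proof}
Write $V_q=\gamma\one_Z$ and suppose that $v+HV_qv=w$. Testing with $\one_Zv$ gives $\|\one_Zv\|\le\|w\|$, and hence $\|v\|\le C_H\|w\|$. The Fredholm alternative yields the first assertion.

Now let $w:=\Pi(q)-\Pi(\bar q)$ and define the residual
\[
R(q):=q+H\Pi(q)-g=q-\bar q+Hw .
\]
Since $\Pi$ is nondecreasing and $\gamma$--Lipschitz, we have $\|R(q)\|\le C_H\|q-\bar q\|$ and
\[
\alpha\|w\|^2\le(q-\bar q,w)\le(R(q),w).
\]
Thus $\|w\|\le\gamma\|R(q)\|$ and $\|q-\bar q\|\le C_H\|R(q)\|$. Finally, \eqref{eq:newton} is equivalent to
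\begin{equation}\label{eq:res}
(I+HV_q)(N(q)-q)=-R(q),
\end{equation}
and \eqref{eq:equiv} follows.
\end{proof}

\section{Finite element discretization.}\label{sec:fem}

In this section $s=1$ and $\Omega$ is a Lipschitz polytope. Consider a shape regular family of conforming simplicial meshes with mesh size $h\to0$. Let $S_h$ be the Galerkin solution operator of the Poisson problem with continuous piecewise linear elements, viewed as a self--adjoint operator on $L^2(\Omega)$. We describe three discretizations of the control by means of an operator $Q_h$.

\subsection{Piecewise constant controls}
Here $Q_h$ is the $L^2(\Omega)$--projection onto piecewise constant functions.

\subsection{Piecewise linear controls}
As in \cite{CHWb}, the control costs are evaluated by the vertex quadrature rule. For a vertex $v$, let $\phi_v$ be its hat function and $B_v$ its barycentric dual cell, so that $|B_v|=\int_\Omega\phi_v\diff x$. We identify the control $\sum_vu_v\phi_v$ with the step function $\sum_vu_v\one_{B_v}$, whose exact costs are the quadrature values. Set
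\[
Q_hw:=\sum_v|B_v|^{-1}(w,\phi_v)\one_{B_v}.
\]
The adjoint $Q_h^*$ maps the step function back to the piecewise linear control.

\subsection{Variational discretization}
Following \cite{Hinze}, the control is not discretized, and $Q_h=I$.

\medskip
In all three cases the discrete state is $S_hQ_h^*u$. The discrete optimality system and the discrete method are \eqref{eq:opt} and \eqref{eq:method} for the admissible pair
\[
H_h:=Q_hS_h^2Q_h^*,\qquad g_h:=Q_hS_hy_d .
\]

\begin{lemma}[convergence of the discrete data]\label{lem:fem}
For each of the three schemes, $\|H_h-H\|\to0$ and $\|g_h-g\|\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
The operator $S$ is compact from $L^2(\Omega)$ into $H_0^1(\Omega)$, and the Ritz projections converge strongly to the identity. Hence $\|S_h-S\|\to0$. Each $Q_h$ is a contraction by Jensen's inequality, and $Q_hw\to w$ for $w\in C(\bar\Omega)$. Thus $Q_h\to I$ strongly. By compactness, $\|Q_hS_h-S\|\to0$, which implies both claims.
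\end{proof}

\section{Global convergence analysis.}\label{sec:analysis}

\subsection{Convergence for $s\le1/2$}

The following argument adapts the monotone convergence theory of Newton's method \cite[Section 13.3]{OR}, which also underlies the M--matrix result of \cite{HIK}.

\begin{theorem}[global convergence]\label{thm:conv}
Let the problem be unilateral, $s\le1/2$ and $t\in(0,1]$. Then $q_k\to\bar q$ and $u_k\to\bar u$ in $L^2(\Omega)$ for all $\alpha>0$ and all $y_d,q_0\in L^2(\Omega)$.
\end{theorem}

\begin{proof}
After a change of signs we may assume that $\Pi$ is convex, so that $\Pi_z\le\Pi$ for all $z$. By (F4), the operator
\[
M_k:=(I+HV_{q_k})^{-1}H=(L^{2s}+V_{q_k})^{-1}
\]
preserves nonnegativity. Subtracting \eqref{eq:opt} from \eqref{eq:newton} gives
\[
N(q_k)-\bar q=M_k\big(\Pi(\bar q)-\Pi_{q_k}(\bar q)\big)\ge0 .
\]
Consequently $q_k\ge\bar q-|q_0-\bar q|$ for all $k$.

By \eqref{eq:res},
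\[
R(q_{k+1})=(1-t)R(q_k)+H\big(\Pi(q_{k+1})-\Pi_{q_k}(q_{k+1})\big).
\]
Hence $R(q_k)=(1-t)^kR(q_0)+Hw_k$ with $w_k\ge0$, where $0^0:=1$. A second use of \eqref{eq:res} yields
\[
q_{k+1}-q_k=f_k-tM_kw_k\le f_k,\qquad f_k:=-t(1-t)^k(I+HV_{q_k})^{-1}R(q_0).
\]
Since $\sum_k\|f_k\|<\infty$, the sequence $q_k-\sum_{j<k}f_j$ is nonincreasing and bounded below by a function in $L^2(\Omega)$. It therefore converges in $L^2(\Omega)$, and so $N(q_k)-q_k=(q_{k+1}-q_k)/t\to0$. Now \eqref{eq:equiv} gives $q_k\to\bar q$, and then $u_{k+1}=\Pi(q_k)+V_{q_k}(N(q_k)-q_k)\to\bar u$.
\end{proof}

\subsection{Potentials that are small on their sources}

Powers of the Laplacian with exponent larger than one are known to violate the maximum principle; see, for instance, \cite{AJS}. We need a violation by an arbitrarily large factor. The following lemma is the only place where $s>1/2$ is used.

\begin{lemma}[failure of the maximum principle]\label{lem:potential}
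Let $s>1/2$, let $K,K'\subset\Omega$ be disjoint closed balls, and let $\epsilon>0$. There exists $\rho\in C_c^\infty(\Omega)$, supported in $K$, such that
\[
H\rho\ge0\ \text{ in }\Omega,\qquad H\rho\le\epsilon\ \text{ on }K,\qquad H\rho\ge1\ \text{ on }K'.
\]
\end{lemma}

\begin{proof}
Write $2s=j+\tau$ with an integer $j\ge1$ and $\tau\in(0,1]$. The proof has three steps.

\underline{Step 1.} Choose $V\in C_c^\infty(\Omega)$ that is positive in the interior of $K$ and zero elsewhere. Define
\[
f:=L^{-j}V,\qquad v_n:=(L^\tau+nV)^{-1}f,\qquad n\ge0 .
\]
By (F1) and (F2), $f\in\mathscr{D}$ and $f>0$ in $\Omega$. Repeated use of (F2) in the identity $v_n=L^{-\tau}(f-nVv_n)$ shows that $v_n\in\mathscr{D}$. Since $L^j$ is a differential operator, the function
\[
\rho_n:=L^{2s}v_n=V-n(-\Delta)^j(Vv_n)
\]
is smooth and supported in $K$, and $H\rho_n=v_n$. By (F4), we have $v_n\ge0$ and
\[
v_n-v_{n+1}=(L^\tau+(n+1)V)^{-1}(Vv_n)\ge0 .
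\]

\underline{Step 2.} We bound $v_n$ from below on $K'$. Take $w\in C_c^\infty(\Omega\setminus K)$ with $w\ge0$ and $w=1$ on $K'$. The function
\[
L^\tau w=\lim_{r\downarrow0}r^{-1}\big(w-e^{-rL^\tau}w\big)
\]
is bounded by (F2), and it is nonpositive outside the support of $w$ by (F3). On that support, $f$ has a positive lower bound. Hence $L^\tau w\le Cf$ in $\Omega$ for some $C>0$. As $Vw=0$, we obtain $(L^\tau+nV)(Cv_n-w)\ge0$. By (F4), $Cv_n\ge1$ on $K'$ for all $n$.

\underline{Step 3.} We show that $v_n\to0$ uniformly on $K$. The pointwise limit $v:=\inf_nv_n$ is bounded, nonnegative and upper semicontinuous. Testing the equation for $v_n$ with $v_n$ gives $n(Vv_n,v_n)\le(f,v_0)$. Thus $v=0$ almost everywhere in $K$.

Since $L^\tau v_n\le f$, property (F3) gives $v_n-e^{-rL^\tau}v_n\le r\|f\|_{L^\infty(\Omega)}$. Extending $v_n$ by zero, we infer that
\begin{equation}\label{eq:submean}
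v_n(x)\le r\|f\|_{L^\infty(\Omega)}+\int_0^\infty(\Gamma_\xi*v_n)(x)\,\pi_r(\mathrm{d}\xi).
\end{equation}
Both sides are continuous, so \eqref{eq:submean} holds at every $x\in\Omega$. By dominated convergence, it also holds with $v$ in place of $v_n$.

Fix $x\in K$. As $K$ is a ball, $\lim_{\xi\downarrow0}(\Gamma_\xi*\one_K)(x)\ge1/2$. Because $v$ is bounded, upper semicontinuous and zero almost everywhere in $K$, it follows that
\[
\limsup_{\xi\downarrow0}\,(\Gamma_\xi*v)(x)\le v(x)/2 .
\]
Letting $r\downarrow0$ in the inequality for $v$ yields $v(x)\le v(x)/2$. Hence $v$ vanishes at every point of $K$, and the convergence is uniform on $K$ by Dini's theorem. The function $\rho:=C\rho_n$ has the required properties for large $n$.
\end{proof}

\subsection{A periodic orbit of the averaged iteration}

To explain the next statement, let $\Pi(z)=\gamma z^+$ and write $q_k=g-E_k$ and $N(q_k)=g-Y_{k+1}$. Then \eqref{eq:method} becomes
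\[
u_{k+1}=\gamma\one_{\{g>E_k\}}(g-Y_{k+1}),\qquad Y_{k+1}=Hu_{k+1},\qquad E_{k+1}=(1-t)E_k+tY_{k+1}.
\]
If $g$ oscillates rapidly among values $\theta_l(x)$ with volume fractions $m_l(x)/\gamma$, the first equation averages to \eqref{eq:averaged} below. We first solve the averaged system, in which the $\theta_l$ and $m_l$ can be chosen freely.

\begin{proposition}[periodic averaged orbit]\label{prop:orbit}
Let $s>1/2$ and $t\in(0,1]$. There exist a compact set $D\subset\Omega$ with $|D|>0$, an integer $P\ge3$, a number $\mu\in(0,1]$, $P$--periodic sequences $(U_k)$, $(Y_k)$, $(E_k)$ of nonnegative functions in $L^\infty(\Omega)$, and functions $m_l\ge0$ and $\theta_l\geq\mu$ in $L^\infty(D)$, $1\le l\le P$, with the following properties.
\begin{enumerate}
\item[(i)] For all $k\in\mathbb{Z}$, $U_k=0$ outside $D$, $Y_k=HU_k$ and $E_{k+1}=(1-t)E_k+tY_{k+1}$.
\item[(ii)] For all $k\in\mathbb{Z}$, we have on $D$ that
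\begin{equation}\label{eq:averaged}
U_{k+1}=\sum_lm_l\one_{\{\theta_l>E_k\}}(\theta_l-Y_{k+1}).
\end{equation}
\item[(iii)] On $D$, $|\theta_l-E_k|\ge\mu$ for all $l,k$, and $|E_j-E_k|\ge2\mu$ if $j\not\equiv k \pmod P$.
\item[(iv)] If $t=1$, then $P=3$, and on $D$ the inequality $\theta_l<E_1$ implies $\theta_l>E_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof has four steps.

\underline{Step 1.} We define the sequences. Fix disjoint closed balls $K_1,K_2\subset\Omega$, and set $D:=K_1\cup K_2$ and $\psi:=H\one_D$. By (F1), there are constants with $0<\psi_0\le\psi\le\psi_1$ on $D$. Put
\[
\varepsilon:=\frac1{8\psi_1},\qquad\nu:=\frac{\varepsilon\psi_0}2,
\]
so that $2\nu\le\varepsilon\psi\le1/8$ on $D$. For $i=1,2$, Lemma \ref{lem:potential} provides $\rho_i$, supported in $K_i$, such that $\varphi_i:=H\rho_i$ satisfies
\[
\varphi_i\ge0\ \text{ in }\Omega,\qquad\varphi_i\le t\nu\ \text{ on }K_i,\qquad\varphi_i\ge1\ \text{ on }K_{3-i}.
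\]
Define
\[
F_i:=\varepsilon\one_D-t^{-1}\rho_i,\qquad G_i:=\varepsilon\one_D+(t^{-1}-1)\rho_i .
\]
We prescribe the increments $U_{k+1}-U_k$ for $k=0,\dots,P-1$. If $t=1$, then $P=3$ and they are
\[
F_1,\quad F_2,\quad\rho_1+\rho_2-2\varepsilon\one_D .
\]
If $t<1$, then $P=2T+5$, with an integer $T\ge1$ to be chosen in Step 2, and they are
\[
F_1,\quad G_1,\quad\underbrace{0,\dots,0}_{T},\quad F_2,\quad G_2,\quad\rho_1+\rho_2-4\varepsilon\one_D,\quad\underbrace{0,\dots,0}_{T}.
\]
In both cases the increments sum to zero. Let $U_0:=\Lambda\one_D$, with $\Lambda$ so large that $U_k\ge\varepsilon\one_D$ for all $k$, and extend $(U_k)$ periodically. Set
\[
Y_k:=HU_k,\qquad E_k:=t\sum_{j\ge0}(1-t)^jY_{k-j}.
\]
Then (i) holds, and each $E_k$ is a convex combination of the $Y_j$. In particular, $E_k\ge2\nu$ on $D$. The set of functions $\{U_k\}$ does not depend on $T$. Hence there is $M>0$, independent of $T$, such that $0\le U_k,Y_k,E_k\le M$.

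\underline{Step 2.} We order the values of $E_k$ on a fixed ball $K_i$. Call the step with increment $F_{3-i}$ the \emph{drop}. At the drop, we have on $K_i$ that
\begin{equation}\label{eq:drop}
U_{k+1}-U_k=\varepsilon,\qquad Y_{k+1}-Y_k=\varepsilon\psi-t^{-1}\varphi_{3-i}\le-7/8 .
\end{equation}
On $K_i$ we also have $HF_i\ge\nu$, $HG_1\ge2\nu$, $HG_2\ge2\nu$ and $\varphi_1+\varphi_2-4\varepsilon\psi\ge1/2$. Therefore, at every other step,
\begin{equation}\label{eq:rise}
\text{either}\quad U_{k+1}-U_k=Y_{k+1}-Y_k=0\quad\text{or}\quad Y_{k+1}-Y_k\ge\nu .
\end{equation}
In this step and the next, we work on $K_i$ and shift the indices so that the drop leads from $P$ to $P+1\equiv1$. Then $Y_1\le\dots\le Y_P$.

If $t=1$, then $E_k=Y_k$, and $E_{k+1}-E_k\ge\nu$ for $1\le k<P$.

If $t<1$, the drop is followed by the increment $G_{3-i}$. Since $E_P\le Y_P$, we have
\[
E_1\le Y_P+t\varepsilon\psi-\varphi_{3-i},\qquad Y_2=Y_P+2\varepsilon\psi-\varphi_{3-i},
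\]
and so $Y_2-E_1\ge\nu$. The identity $Y_{k+1}-E_{k+1}=(1-t)(Y_{k+1}-E_k)$ and the ordering of the $Y_k$ give, by induction, $Y_{k+1}-E_k\ge(1-t)^{k-1}\nu$ for $1\le k<P$. Thus
\[
E_{k+1}\le Y_{k+1},\qquad E_{k+1}-E_k\ge t(1-t)^P\nu,\qquad1\le k<P .
\]
The drop is preceded by $T$ zero increments, so $Y_P-E_P\le(1-t)^TM$. We fix $T$ such that $(1-t)^TM\le\varepsilon\nu/(4M)$.

In both cases we can now choose $\mu\in(0,\nu]$, the same for both balls, such that for $1\le k<P$
\begin{equation}\label{eq:order}
E_k+2\mu\le E_{k+1}\le Y_{k+1},\qquad Y_P-E_P+\mu\le\frac{\varepsilon\nu}{2M}.
\end{equation}

\underline{Step 3.} We construct $\theta_l$ and $m_l$. Put
\[
\theta_k:=E_{k+1}-\mu\quad(1\le k<P),\qquad m_P:=\frac{\varepsilon}{2(Y_P-Y_1)},\qquad\theta_P:=Y_1+\frac{U_1}{m_P}.
\]
Since $U_1\ge\varepsilon$, we have $\theta_P-Y_P\ge Y_P-Y_1\ge7/8$. Hence
\begin{equation}\label{eq:interlace}
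2\mu\le E_1<\theta_1<E_2<\dots<\theta_{P-1}<E_P<\theta_P,
\end{equation}
and each strict inequality has a gap of at least $\mu$. This proves (iii).

For $k=P-1,\dots,1$, define recursively
\begin{equation}\label{eq:weights}
m_k:=\frac{U_{k+2}-U_{k+1}+\sigma_{k+1}(Y_{k+2}-Y_{k+1})}{Y_{k+1}-\theta_k},\qquad\sigma_{k+1}:=\sum_{l=k+1}^Pm_l .
\end{equation}
The denominators are at least $\mu$ by \eqref{eq:order}, so all $m_k$ are bounded. For $k=P-1$, the numerator equals $\varepsilon/2$ by \eqref{eq:drop}, and \eqref{eq:order} gives $m_{P-1}\ge M/\nu$. Let $k\le P-2$, and suppose that $m_l\ge0$ for $l>k$. Then $\sigma_{k+1}\ge M/\nu$. By \eqref{eq:rise}, the numerator in \eqref{eq:weights} is either zero or at least $-M+\sigma_{k+1}\nu\ge0$. Thus all $m_k$ are nonnegative.

In view of \eqref{eq:interlace}, equation \eqref{eq:averaged} states that
\[
U_{k+1}=\sum_{l=k}^Pm_l(\theta_l-Y_{k+1}),\qquad1\le k\le P .
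\]
For $k=P$ this is the definition of $\theta_P$. If it holds for $k+1$, then
\[
\sum_{l=k}^Pm_l(\theta_l-Y_{k+1})=-m_k(Y_{k+1}-\theta_k)+U_{k+2}+\sigma_{k+1}(Y_{k+2}-Y_{k+1})=U_{k+1}
\]
by \eqref{eq:weights}. This proves (ii).

\underline{Step 4.} Let $t=1$ and return to the original indices. On $K_1$ the drop leads from $1$ to $2$, so every $\theta_l$ exceeds $E_2$. On $K_2$ it leads from $0$ to $1$, so every $\theta_l$ exceeds $E_1$. This proves (iv).
\end{proof}

\subsection{Stable oscillations for $s>1/2$}

We now transfer the averaged orbit to the true iteration. The oscillating data are obtained by the classical lamination construction for Young measures \cite{Pedregal}. In the stability estimate, the compactness of $H$ plays the role that the norm gap has in the local theory \cite{HIK,Ulbrich}.

We call $q_0\in L^2(\Omega)$ \emph{compatible} if its values lie in the union of two consecutive intervals of affinity of $\Pi$. Every constant is compatible. For a unilateral problem, every $q_0$ is compatible.

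\begin{theorem}[stable oscillation]\label{thm:osc}
Let $s>1/2$ and $t\in(0,1]$, and let $P$ be as in Proposition \ref{prop:orbit}. There is $\alpha_0>0$, depending only on $\Omega$, $s$ and $t$, with the following property. Fix $\alpha\in(0,\alpha_0)$ and $a,b,\beta$. If $t=1$, fix also a compatible initial guess $q_0$. Then there exist $g^*\in L^\infty(\Omega)$, numbers $\delta,\eta>0$, a $P$--periodic sequence $(r_k)_{k\ge2}$ in $L^\infty(\Omega)$ with
\begin{equation}\label{eq:sep}
\|r_j-r_k\|\ge4\eta\qquad\text{if }j\not\equiv k\pmod P,
\end{equation}
and, if $t<1$, an open ball $\mathcal{B}\subset L^2(\Omega)$, such that the following holds. For every admissible pair $(\tilde H,\tilde g)$ with $\|\tilde H-H\|\le\delta$ and $\|\tilde g-g^*\|\le\delta$, the iterates \eqref{eq:method} for this pair satisfy
\begin{equation}\label{eq:trap}
\|q_k-r_k\|\le\eta\qquad\text{for all }k\ge2 .
\end{equation}
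Here the initial guess is the prescribed one if $t=1$, and any element of $\mathcal{B}$ if $t<1$.
\end{theorem}

\begin{proof}
Fix two consecutive intervals of affinity $J_-<J_+$, with common endpoint $z_*$. If $t=1$, choose them so that they contain the values of $q_0$. Replacing $(q,u,g,\Pi)$ by $(-q,-u,-g,-\Pi(-\,\cdot))$ if necessary, we may assume that
\[
\Pi(z)=\kappa+\gamma(z-z_*)^+\qquad\text{for }z\in J_-\cup J_+,
\]
with a constant $\kappa$. We use the objects constructed in Proposition \ref{prop:orbit} and recall from \eqref{eq:interlace} that $E_k\ge2\mu$ on $D$. The proof has five steps.

\underline{Step 1.} We complete the weights so that they sum to $\gamma$. On $D$, put $\theta_{P+1}:=\mu$. Put $m_{P+1}:=0$ if $t<1$, and
\[
m_{P+1}:=\frac1{E_2-\mu}\sum_{l=1}^Pm_l\one_{\{\theta_l<E_1\}}(\theta_l-E_2)\qquad\text{if }t=1 .
\]
This function is bounded, and it is nonnegative by (iv). If $t=1$, then $Y_2=E_2$, and \eqref{eq:averaged} with $k=1$ gives
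\begin{equation}\label{eq:entry}
\sum_{l=1}^{P+1}m_l(\theta_l-Y_2)=U_2\qquad\text{on }D .
\end{equation}
Extend $m_1,\dots,m_{P+1}$ by zero outside $D$, and define
\[
\frac1{\alpha_0}:=\Big\|\sum_{l=1}^{P+1}m_l\Big\|_{L^\infty(\Omega)},\qquad m_0:=\gamma-\sum_{l=1}^{P+1}m_l .
\]
The number $\alpha_0$ depends only on $\Omega$, $s$ and $t$. For $\alpha<\alpha_0$ we have $0<\gamma-1/\alpha_0\le m_0\le\gamma$.

\underline{Step 2.} We define $\theta_0$ and incorporate the initial guess. If $t<1$, set $\theta_0:=-1$ and $k_0:=0$.

If $t=1$, set $k_0:=1$ and $\chi:=\one_{\{q_0\in J_+\}}$. We keep the terms of the three sequences with $k\ge2$, and we \emph{redefine} those with $k=1$ by
\[
U_1:=-\gamma\chi,\qquad Y_1=E_1:=HU_1\le0 .
\]
Then we set
\[
\theta_0:=E_1-\frac1{m_0}\Big(\gamma+\sum_{l=1}^{P+1}m_l(\theta_l-E_1)\Big),
\]
where the sum is zero outside $D$. This function is bounded, $\theta_0\le E_1-1$, and
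\begin{equation}\label{eq:first}
U_1=\chi\sum_{l=0}^{P+1}m_l(\theta_l-Y_1).
\end{equation}

In both cases, put $\theta_l:=\theta_0$ outside $D$. For all $k\ge k_0$, we then have in the whole of $\Omega$ that
\begin{equation}\label{eq:full}
U_{k+1}=\sum_{l=0}^{P+1}m_l\one_{\{\theta_l>E_k\}}(\theta_l-Y_{k+1}),\qquad\mu\le|\theta_l-E_k|\le B\quad\text{for all }l,
\end{equation}
with some constant $B$. Indeed, when $E_k$ is a periodic term, the indices $l=0$ and $l=P+1$ do not contribute, and the identity is \eqref{eq:averaged}. For $t=1$ and $k=1$, all indices $l\ge1$ contribute on $D$, and the identity is \eqref{eq:entry}. Outside $D$ both sides vanish. The relation $E_{k+1}=(1-t)E_k+tY_{k+1}$ also remains valid for $k\ge k_0$.

\underline{Step 3.} We realize the weights as volume fractions. Let $\{\cdot\}$ denote the fractional part, and put $p_l:=\gamma^{-1}\sum_{j<l}m_j$, so that $p_0=0$ and $p_{P+2}=1$. For $n\in\mathbb{N}$, define
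\[
\Theta_n(x):=\theta_l(x)\qquad\text{if }\ p_l(x)\le\{nx_1\}<p_{l+1}(x).
\]
For any measurable $p:\Omega\to[0,1]$, the indicator of the set where $\{nx_1\}<p(x)$ converges weakly$^*$ in $L^\infty(\Omega)$ to $p$. For simple $p$ this is the Riemann--Lebesgue lemma, and the general case follows by enclosing $p$ between simple functions. Define
\[
W_{k+1}^n:=\gamma\one_{\{\Theta_n>E_k\}}(\Theta_n-Y_{k+1}),\qquad k\ge k_0,
\]
and, if $t=1$, also $W_1^n:=\gamma\chi(\Theta_n-Y_1)$. By \eqref{eq:first} and \eqref{eq:full}, $W_k^n\rightharpoonup U_k$ in $L^2(\Omega)$ for every $k\ge1$. The operator $H$ is compact, and the sequences are eventually periodic in $k$. Therefore
\begin{equation}\label{eq:deltan}
\delta_n:=\sup_{k\ge1}\|HW_k^n-Y_k\|\to0\qquad\text{as }n\to\infty .
\end{equation}

Choose $\lambda>0$ such that all $z$ with $|z-z_*|\le\lambda(B+\mu)$ belong to $J_-\cup J_+$. Define
\[
g^*:=z_*+\kappa H\one_\Omega+\lambda\Theta_n,\qquad v_k:=\kappa+\lambda W_k^n,
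\]
\[
r_k:=z_*+\lambda(\Theta_n-E_k),\qquad\hat r_k:=z_*+\lambda(\Theta_n-Y_k).
\]
For $k\ge k_0$, these functions satisfy
\begin{equation}\label{eq:reference}
r_{k+1}=(1-t)r_k+t\hat r_{k+1},\qquad v_{k+1}=\Pi_{r_k}(\hat r_{k+1}).
\end{equation}
If $t=1$, we also have $v_1=\Pi_{q_0}(\hat r_1)$. Moreover,
\begin{equation}\label{eq:consistency}
\|g^*-Hv_k-\hat r_k\|\le\lambda\delta_n,\qquad k\ge1 .
\end{equation}
Since $\Pi$ has finitely many pieces, there is $C_1$ such that $|\Pi_z(\hat r_k)|\le C_1$ for all $z\in\mathbb{R}$ and all $k,n$.

\underline{Step 4.} We estimate one step of the iteration. Let $(\tilde H,\tilde g)$ be as in the statement, with $\delta\le1$, and let $N$ be its Newton map. Put $\zeta_k:=\Pi_{q_k}(\hat r_{k+1})-v_{k+1}$. Equation \eqref{eq:newton} gives
\begin{multline*}
(I+\tilde HV_{q_k})\big(N(q_k)-\hat r_{k+1}\big)\\
=(\tilde g-g^*)+(H-\tilde H)\Pi_{q_k}(\hat r_{k+1})+(g^*-Hv_{k+1}-\hat r_{k+1})-H\zeta_k .
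\end{multline*}
With $C_0:=1+\gamma(\|H\|+1)$, Lemma \ref{lem:step} and \eqref{eq:consistency} imply that
\begin{equation}\label{eq:onestep}
\|N(q_k)-\hat r_{k+1}\|\le C_0\Big(\big(1+C_1|\Omega|^{1/2}\big)\delta+\lambda\delta_n+\|H\zeta_k\|\Big).
\end{equation}

Suppose that $k\ge k_0$ and $\|q_k-r_k\|\le\eta$. The set $Z_k:=\{|q_k-r_k|\ge\lambda\mu\}$ has measure at most $\eta^2/(\lambda\mu)^2$. By \eqref{eq:full} and the choice of $\lambda$, the values $q_k(x)$ and $r_k(x)$ lie in the same interval of affinity when $x\notin Z_k$. Hence $|\zeta_k|\le2C_1\one_{Z_k}$ by \eqref{eq:reference}. Define
\[
\omega(\xi):=\sup_{|Z|\le\xi}\|H\circ\one_Z\|=\sup_{|Z|\le\xi}\|\one_Z\circ H\| ,
\]
where the norms are operator norms. The image of the unit ball under $H$ is relatively compact in $L^2(\Omega)$, and thus uniformly square integrable. It follows that $\omega(\xi)\to0$ as $\xi\downarrow0$. We arrive at
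\begin{equation}\label{eq:small}
\|H\zeta_k\|\le\frac{2C_1}{\lambda\mu}\,\omega\Big(\frac{\eta^2}{\lambda^2\mu^2}\Big)\,\eta .
\end{equation}

\underline{Step 5.} We choose the parameters. None of $C_0$, $C_1$, $\lambda$, $\mu$ and $\omega$ depends on $n$. First fix $0<\eta\le\lambda\mu|D|^{1/2}/2$ so small that the right-hand side of \eqref{eq:small} is at most $\eta/(2C_0)$. Next fix $n$, using \eqref{eq:deltan}, so that $C_0\lambda\delta_n\le\eta/4$. Finally, fix $\delta\in(0,1]$ so that $C_0(1+C_1|\Omega|^{1/2})\delta\le\eta/4$.

If $k\ge k_0$ and $\|q_k-r_k\|\le\eta$, then \eqref{eq:onestep} gives $\|N(q_k)-\hat r_{k+1}\|\le\eta$. By \eqref{eq:method} and \eqref{eq:reference}, it follows that $\|q_{k+1}-r_{k+1}\|\le\eta$.

It remains to start this induction. If $t<1$, let $\mathcal{B}$ be the open ball with center $r_0$ and radius $\eta$. If $t=1$, then $\zeta_0=0$, $q_1=N(q_0)$ and $r_1=\hat r_1$, so \eqref{eq:onestep} gives $\|q_1-r_1\|\le\eta$. This proves \eqref{eq:trap}.

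Finally, let $j,k\ge2$ and $j\not\equiv k\pmod P$. Property (iii) yields
\[
\|r_j-r_k\|=\lambda\|E_j-E_k\|\ge2\lambda\mu|D|^{1/2}\ge4\eta,
\]
which is \eqref{eq:sep}.
\end{proof}

\subsection{Consequences for the control problem}

\begin{corollary}[failure of global convergence]\label{cor:failure}
In the setting of Theorem \ref{thm:osc}, there is a nonempty open set $\mathcal{Y}\subset L^2(\Omega)$ and a constant $c>0$ such that, for every $y_d\in\mathcal{Y}$, the iterates for problem \eqref{eq:cost}--\eqref{eq:state} satisfy \eqref{eq:trap} and
\begin{equation}\label{eq:away}
\|q_{k+1}-q_k\|\ge c,\qquad\|q_k-\bar q\|\ge c\qquad\text{for all }k\ge2 .
\end{equation}
If $t=1$, then also $\|u_k-\bar u\|\ge c$ for all $k\ge2$. The set $\mathcal{Y}$ contains functions in $C_c^\infty(\Omega)$.
\end{corollary}

\begin{proof}
Let $\mathcal{Y}:=\{y_d:\|Sy_d-g^*\|<\delta\}$. This set is open. It is nonempty because $S$ is self--adjoint and injective, and therefore has dense range. Being open and nonempty, it meets $C_c^\infty(\Omega)$.

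For $y_d\in\mathcal{Y}$, apply Theorem \ref{thm:osc} to the pair $(H,Sy_d)$. From \eqref{eq:sep} and \eqref{eq:trap} we obtain $\|q_{k+1}-q_k\|\ge2\eta$. Then \eqref{eq:equiv} gives $\|q_k-\bar q\|\ge2\eta C_H^{-2}$. If $t=1$, the bound for the controls follows from $q_k-\bar q=-H(u_k-\bar u)$.
\end{proof}

Theorem \ref{thm:conv} and Corollary \ref{cor:failure} together give the announced characterization.

\begin{theorem}[characterization of global convergence]\label{thm:dichotomy}
Consider the unilateral problem on a bounded domain, and fix $t\in(0,1]$. The iteration \eqref{eq:method} converges for all $\alpha>0$ and all $y_d,q_0\in L^2(\Omega)$ if and only if $s\le1/2$. If $s>1/2$, $t=1$ and $\alpha<\alpha_0$, there is no initial guess $q_0$ from which it converges for all $y_d\in C_c^\infty(\Omega)$.
\end{theorem}

\begin{corollary}[cycling on all fine meshes]\label{cor:fem}
Let $s=1$ and consider any of the schemes of Section \ref{sec:fem}. In the setting of Corollary \ref{cor:failure}, let $y_d\in\mathcal{Y}$, and assume that $q_0$ is constant if $t=1$. There is $h_0>0$ such that, for all $h<h_0$, the discrete iterates started from $Q_hq_0$ satisfy \eqref{eq:trap} and \eqref{eq:away}. Here $\bar q$ is the discrete solution, and $c$ is independent of $h$. If $t=1$ and the controls are piecewise constant or piecewise linear, the iterates enter an exact cycle whose period is a multiple of three.
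\end{corollary}

\begin{proof}
By Lemma \ref{lem:fem}, Theorem \ref{thm:osc} applies to $(H_h,g_h)$ for small $h$. If $t=1$, then $Q_hq_0=q_0$. If $t<1$, then $Q_hq_0\in\mathcal{B}$ for small $h$. This proves \eqref{eq:trap}, and \eqref{eq:away} follows as before because $\|H_h\|\le\|H\|+1$.

Now let $t=1$ and let the controls be discretized. Then $q_{k+1}$ is determined by the intervals of affinity that contain the finitely many values of $q_k$. Only finitely many iterates are possible, so the sequence is eventually periodic. By \eqref{eq:sep} and \eqref{eq:trap}, the equality $q_j=q_k$ with $j,k\ge2$ forces $j\equiv k\pmod3$.
\end{proof}

\begin{remark}[minimal period]
For a unilateral problem and $t=1$ there is no cycle of period two; compare \cite{BG} for the finite dimensional case. Indeed, let $N(q)=q'$ and $N(q')=q$, and put $w:=\Pi_{q'}(q)-\Pi_q(q')$. Inspecting the two pieces of $\Pi$ shows that $(q-q')w\ge0$ pointwise. On the other hand, $q-q'=-Hw$. Hence $(Hw,w)=0$, and so $q=q'$.
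\end{remark}

\begin{remark}[scope of the results]
We have not quantified $\alpha_0$. The desired states in $\mathcal{Y}$ come from oscillating data and depend on $\alpha$, so our results do not say that failure is typical. They show that, for the Poisson problem, the restriction on $\alpha$ in the known global convergence theorems cannot be removed. This remains true for smooth desired states, for fine meshes, and for any constant step length chosen independently of $\alpha$. A guarantee for all $\alpha$ requires a safeguard such as the line searches of \cite{HV,Wachsmuth}.
\end{remark}

\end{document}
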